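# An Asymptotically Optimal Deterministic Algorithm for Online Matching with Convex Delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Online matching with convex delay costs was introduced by Liu, Pan, Wang and Wattenhofer in 2018. For a class of such costs, they showed that the deterministic competitive ratio on the uniform metric with $n$ points is $\Theta(n)$. The case of general metrics has remained open.

We give a deterministic $O(n)$-competitive algorithm for every $n$-point metric and every convex delay function $f$ of polynomial growth. When $f'(0)=0$, as for $f(t)=t^\alpha$ with $\alpha>1$, this is optimal up to a constant factor on every metric. Without the growth condition, the ratio is unbounded already on two points. We also give a randomized $O(\log^2 n\log 2\Delta)$-competitive algorithm, where $\Delta$ is the aspect ratio.

## 1 Introduction

### 1.1 Background

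*Min-cost perfect matching with delays* (MPMD) is due to Emek, Kutten and Wattenhofer [12]. Requests appear over time at the points of a known $n$-point metric space, and an online algorithm pairs them up at moments of its choice. It pays the distance between the requests of each pair. It also pays $f(w)$ for each request that waited for time $w$.

A game server that pairs players of similar skill faces this problem, as does a service that pools nearby passengers. In both settings the tenth minute of waiting hurts more than the first, which calls for a convex $f$.

Liu, Pan, Wang and Wattenhofer [17] began the study of convex delays. On the uniform metric, they gave a deterministic $O(n)$-competitive algorithm for a class of functions that includes $t^\alpha$, and a lower bound of $\Omega(n)$ when $f'(0)=0$. Gan, Sun and Umboh [14] recently obtained a constant ratio on uniform metrics for polynomials with $f'(0)>0$.

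Treating a general metric as uniform loses a factor of its aspect ratio. To our knowledge, no bound in terms of $n$ alone is known for general metrics, even for $f(t)=t^2$.

**Question 1.** *What is the optimal deterministic competitive ratio of MPMD with convex delays on a general $n$-point metric?*

### 1.2 Our contributions

We say that $f$ has *degree at most $\alpha$* if $f(\mu t)\le \mu^\alpha f(t)$ for all $\mu\ge1$ and $t\ge 0$. Convex polynomials and the powers $t^\alpha$ have finite degree.

**Theorem 2.** *If $f$ is a convex delay function of degree at most $\alpha$, then every $n$-point metric admits a deterministic strictly $2880(8\alpha)^\alpha n$-competitive algorithm for MPMD.*

**Theorem 3.** *For the same $f$, every $n$-point metric of aspect ratio $\Delta$ admits a randomized $O((8\alpha)^\alpha\log^2 n\log 2\Delta)$-competitive algorithm. On uniform metrics the ratio is $O((8\alpha)^\alpha\log n)$.*

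**Theorem 4.** *Let $f$ be a convex delay function with $f'(0)=0$. On every $n$-point metric, the deterministic ratio is at least $n-1$ and the randomized ratio is $\Omega(\log n)$. On some $n$-point metrics, the randomized ratio is $\Omega(\log^2 n)$.*

**Theorem 5.** *If a convex delay function has no finite degree, then for every $c$ there is a two-point metric on which no algorithm, even a randomized one, is $c$-competitive.*

These results answer Question 1 for every convex delay function with $f'(0)=0$. If $f$ has finite degree, the ratio is $\Theta(n)$ on every metric. Otherwise it cannot be bounded in terms of $n$. For finite degree, they also show that the randomized ratio on uniform metrics is $\Theta(\log n)$.

### 1.3 Our techniques

#### Reduction to a parity problem

Call a point a *hole* if it has an odd number of pending requests. Under convex delays, a hole is cheap to keep where requests arrive often, since the pending request can always be a recent one. We therefore consider a relaxation in which holes move freely at the cost of the distance. A hole pays for waiting according to the time since the last arrival at its current point. The idea of encoding matching with delays as a task system comes from work on size-based delays [11, 14].

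The difficulty in undoing the relaxation is that a hole can profit from arrivals that occurred before it came. Meanwhile, the real request behind it keeps aging. We grow a ball around the hole of each pending request and match two requests when their balls touch. This loses a factor that depends only on $\alpha$.

#### Overview of our algorithm

Replacing the metric by its minimum spanning tree distorts distances by up to $n-1$. Even an $O(n)$-competitive tree algorithm would thus give only $O(n^2)$.

Harada and Itoh [15] avoided this product for online transportation, and theirs is the key idea that we use. They charge the algorithm for the *path distance* in the tree, but charge the optimum only for the *heaviest edge* on the path. The algorithm searches in depth-first order, with doubling thresholds on the edge weights. The contributions of each edge then form a geometric series, so the ratio stays linear. Arndt et al. [2] give a simplified version of this argument.

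In transportation, a full server stays full. In our problem, the better parity for a cluster of the tree can change back and forth forever. Charging these changes separately at each level would lose a factor equal to the depth of the hierarchy. We instead use counters in which each unit of evidence either certifies a cost for the optimum or is passed to the parent cluster, but never both. They yield a single lower bound $D$ on the optimum, and every vertex and every edge of the tree costs the algorithm $O(D)$.

### 1.4 Related Work

**Linear Delays.** Emek et al. [12] gave a randomized $O(\log^2 n+\log\Delta)$-competitive algorithm, and Azar, Chiplunkar and Kaplan [4] improved the ratio to $O(\log n)$. Both attach timers or counters to a tree, as we do. Ashlagi et al. [3] proved a lower bound of $\Omega(\log n/\log\log n)$. Growing balls or duals around pending requests is a standard deterministic technique; see [7]. Recent logarithmic guarantees for the bipartite and $k$-way variants appear in [16, 1].

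**Concave Delays.** Azar, Ren and Vainstein [6] obtained a randomized $O(\log n)$ ratio for concave delays. Azar et al. [5] obtained $O(\log n\log\Delta+\log^2\Delta)$ for noncrossing delay functions, a class that extends identical concave ones. Theorem 5 rules out a guarantee of this form for all convex functions.

**Metrical Task Systems.** The traversal algorithm of Borodin, Linial and Saks [8] also tours a minimum spanning tree whose weights are rounded to powers of two. It is linear in the number of states. Our relaxation has $2^{n-1}$ states, so that result gives only an exponential bound here.

## 2 Preliminaries

### 2.1 Definition of Problems

Throughout, $(X,d)$ is a metric space with $n\ge2$ points, known to the algorithm.

#### Matching with Convex Delays

A *convex delay function* is a convex $f:[0,\infty)\to[0,\infty)$ with $f(0)=0$ and $f(t)>0$ for $t>0$. It is continuous and unbounded, and its right derivative $f'$ is non-decreasing. If it has degree at most $\alpha$, then $\alpha\ge1$. The algorithm knows $f$.

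An instance consists of an even number of requests. Request $a$ is revealed at a point $x_a\in X$ at a time $t_a\ge0$, and is *pending* until it is matched. If $a$ and $b$ are matched after waiting for times $w_a$ and $w_b$, the pair costs $d(x_a,x_b)+f(w_a)+f(w_b)$. Every request must be matched.

#### The Parity Problem

Each point $x$ has a *demand* $N_x(t)\in\{0,1\}$ and a *rate* $\lambda_x(t)\ge0$, both revealed in real time. Demands change finitely often. Rates are measurable and bounded on bounded intervals.

A *schedule* maintains a state $s\in\{0,1\}^X$, initially zero. A *move* between $x$ and $y$ toggles $s_x$ and $s_y$ and costs $d(x,y)$. Only finitely many moves are allowed in bounded time. A point $x$ is a *hole* at time $t$ if $s_x\ne N_x(t)$, and each hole incurs *service cost* at rate $\lambda_x(t)$. The cost of a schedule is its movement cost plus its service cost.

### 2.2 Notation and Terminology

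An algorithm is *$c$-competitive* if its expected cost is at most $c\cdot\mathrm{Opt}+\kappa$ on every instance, where $\kappa$ does not depend on the instance. It is *strictly* $c$-competitive if $\kappa=0$. The adversary is oblivious. For the parity problem we require this inequality on every time interval $[0,H]$.

We write $\oplus$ for addition modulo 2, and $s_Q=\bigoplus_{x\in Q}s_x$ for $Q\subseteq X$. Every schedule has $s_X=0$.

For a weighted tree $T$ on $X$, let $d_T(x,y)$ be the total weight of the path between $x$ and $y$. Let $d_T^{\max}(x,y)$ be the largest weight on that path. The next definition adapts the one in [15].

**Definition 6.** An algorithm for the parity problem on $T$ is *T-strongly $c$-competitive* if, on every interval $[0,H]$, its cost under $d_T$ is at most $c$ times the cost of any schedule under $d_T^{\max}$.

### 2.3 Technical Lemmas from Prior Work

**Lemma 7** (Harada and Itoh [15])**.** *Let $T$ be a minimum spanning tree of $(X,d)$ with every weight rounded up to a power of two. Then $d\le d_T$ and $d_T^{\max}\le 2d$.*

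*Proof.* The first bound is the triangle inequality. Before rounding, no edge on the path from $x$ to $y$ is heavier than $d(x,y)$, since exchanging it for $\{x,y\}$ would give a lighter tree. Rounding at most doubles each weight. ∎

The next three results are needed only for Theorems 3 and 4.

**Theorem 8** ([18, 9])**.** *For the $(n-1)$-server problem on any $n$-point metric, the deterministic competitive ratio is at least $n-1$ and the randomized ratio is $\Omega(\log n)$. On some $n$-point metrics the randomized ratio is $\Omega(\log^2 n)$.*

A *hierarchy* is a rooted tree of subsets of $X$, called *clusters*. Its root is $X$, its leaves are the singletons, and each other cluster is partitioned by at least two children. Each non-singleton cluster $C$ has a label $b_C>0$, and labels at least halve from parent to child. The associated *HST metric* gives distinct points the label of the smallest cluster containing both.

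**Theorem 9** (Fakcharoenphol, Rao and Talwar [13])**.** *There is a finitely supported distribution over hierarchies of depth $O(\log2\Delta)$ whose HST metrics $\rho$ satisfy $\rho\ge d$ and $\mathbb E[\rho(x,y)]\le O(\log n)\,d(x,y)$ for all $x,y$.*

**Theorem 10** (Bubeck, Cohen, Lee and Lee [10])**.** *Metrical task systems on an HST metric with at most $n$ points admit a randomized $O(\log n)$-competitive algorithm.*

## 3 Reduction to the Parity Problem

This section proves the following theorem, after which the upper bounds concern only the parity problem.

**Theorem 11.** *Let $f$ have degree at most $\alpha$. A $c$-competitive algorithm $\mathcal A$ for the parity problem on $(X,d)$ yields a $6(8\alpha)^\alpha c$-competitive algorithm for MPMD on $(X,d)$. The conversion is deterministic and preserves strictness.*

Given an MPMD instance, let $N_x(t)$ be the parity of the number of arrivals at $x$ up to time $t$. Let $\tau_x(t)$ be the time of the latest such arrival, or $0$ if there is none. Set
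$$\lambda_x(t)=f'(t-\tau_x(t)).$$

**Lemma 12.** *This parity instance has a schedule of cost at most the optimal MPMD cost.*

*Proof.* Whenever the optimal solution matches requests at two different points, make the move between those points. Then $s_x\oplus N_x(t)$ is the parity of the number of requests pending at $x$. Hence every hole $x$ has a pending request. That request arrived no later than $\tau_x(t)$, so its delay cost grows at rate at least $\lambda_x(t)$. ∎

**The conversion.** We run $\mathcal A$ on the parity instance and maintain a collection of *links*. Each end of a link is either a pending request or a *marker* placed on a point. Every marker belongs to one link. Every pending request $a$ belongs to one link, whose other end is a marker. We write $h(a)$ for the point of that marker, and call $r(a)=f(t-t_a)$ the *radius* of $a$ at time $t$.

There are two kinds of events, processed one at a time.

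- When a request $a$ arrives, link it to a new marker on $x_a$.
- When $\mathcal A$ moves between $x$ and $y$, put new markers on $x$ and $y$ and link them.

The following operations are performed as soon as they apply, and exhaustively before and after each event. Touch has priority over Splice.

- **Touch.** If distinct pending requests satisfy $d(h(a),h(b))\le r(a)+r(b)$, match them. Replace their links by one link between their two markers.
- **Splice.** If two markers lie on the same point, delete both and join the remaining ends of their links. If the two markers formed one link, delete that link.

Splice never joins two requests, because Touch would have applied to them first. The number of markers on $x$ has parity $s_x\oplus N_x(t)$. So between events, each hole of $\mathcal A$ carries exactly one marker and other points carry none.

We will use the following property.

> $(\ast)$ If a request arrives at $y$ while a pending request $a$ has $d(h(a),y)\le r(a)$, then $a$ is matched at once.

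Indeed, Touch does not apply just before the arrival. By the triangle inequality, $a$ is then the only pending request whose ball contains $y$. The new request has radius zero, so it touches $a$ and no other request.

Choose $\theta$ with $f(\theta)\ge\operatorname{diam}(X)$, and let $H$ be the last arrival time plus $\theta$. Any two requests pending at time $H$ would touch. Since the number of requests is even, all are matched by time $H$.

Let $M$ and $S$ be the movement and service costs of $\mathcal A$ on $[0,H]$, and let $W=\sum_a f(w_a)$. For a request $a$, let $\Lambda_a$ be the total distance traveled by $h(a)$ while $a$ is pending. Let $S_a$ be the integral of $\lambda_{h(a)}(t)$ over the same period. Distinct pending requests occupy distinct holes, so $\sum_a S_a\le S$.

**Lemma 13.** *We have $\sum_a\Lambda_a\le M+W$, and the total cost of the matching is at most $M+3W$.*

*Proof.* The length of a link between two markers is the distance between their points. Consider the total length of these links.

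- A move of $\mathcal A$ raises it by the cost of the move.
- Touch on $a$ and $b$ raises it by at most $f(w_a)+f(w_b)$.
- Splicing two such links, or deleting one, does not raise it.
- The point $h(a)$ changes only when the link of $a$ is spliced with such a link. Then $h(a)$ travels the length of that link, and the total drops by the same amount.

The total starts at zero and stays non-negative, which proves the first claim.

Initially $h(a)=x_a$. Thus a matched pair satisfies $d(x_a,x_b)\le\Lambda_a+f(w_a)+f(w_b)+\Lambda_b$. The distances sum to at most $M+2W$, and the delays add $W$. ∎

**Lemma 14.** *Every request satisfies $f(w_a)\le\Lambda_a/2+(8\alpha)^\alpha S_a$.*

*Proof.* Write $w=w_a$. We may assume $\Lambda_a<2f(w)$, so $w>0$. Divide the last $w/(2\alpha)$ time units of the wait of $a$ into four intervals of length $\ell=w/(8\alpha)$. In one of them, say $(t_0,t_0+\ell)$, the point $h(a)$ travels less than $f(w)/2$. Throughout this interval,
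$$r(a)\ge f\bigl((1-\tfrac1{2\alpha})w\bigr)\ge(1-\tfrac1{2\alpha})^\alpha f(w)\ge f(w)/2 .$$

Fix a time $t$ in the interval at which no event occurs, and let $y=h(a)$ at that time. Suppose that a request arrived at $y$ during $(t_0,t)$. At that moment $d(h(a),y)<f(w)/2\le r(a)$, so $a$ would have been matched by $(\ast)$. But $a$ is still pending at time $t$.

Hence $\tau_y(t)\le t_0$, and so $\lambda_y(t)\ge f'(t-t_0)$. Integrating gives $S_a\ge f(\ell)\ge(8\alpha)^{-\alpha}f(w)$. ∎

*Proof of Theorem 11.* Summing Lemma 14 and applying Lemma 13 gives $W\le(M+W)/2+(8\alpha)^\alpha S$. Hence $W\le M+2(8\alpha)^\alpha S$, and the matching costs at most
$$4M+6(8\alpha)^\alpha S\le6(8\alpha)^\alpha(M+S).$$
The parity instance and $H$ depend only on the requests. The theorem now follows from the guarantee of $\mathcal A$ and Lemma 12. ∎

## 4 New Algorithm: Cluster-Firing

We now define an algorithm for the parity problem on a tree $T$ whose weights are powers of two.

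### 4.1 Notation for Trees

We build a hierarchy from $T$. Every cluster $C$ induces a subtree $T[C]$, whose total weight we denote by $\omega(C)$. If $|C|\ge2$, let $b_C$ be the largest weight in $T[C]$. The children of $C$ are the components left after deleting all edges of weight $b_C$ from $T[C]$. The HST metric of this hierarchy is exactly $d_T^{\max}$.

We identify singletons with points. For a cluster $Q\ne X$ with parent $C$, we write $\hat b_Q=b_C$.

For each non-singleton $C$, fix a depth-first search of $T[C]$. Order the children of $C$ cyclically by the time at which the search first enters them. Let $v_Q$ be the first vertex visited in the child $Q$. The closed tour through the vertices $v_Q$ in this order has length at most $2\omega(C)$ under $d_T$.

### 4.2 Definition of Cluster-Firing

**Intuitive behavior.** Each cluster collects evidence against each of its two parities and prefers one of them. If all children of $C$ have strong preferences, then one parity of $C$ is bad, since it forces some child to go against its preference. In that case $C$ *fires*: it converts evidence from its children into evidence of its own. The algorithm respects the preference of every child except possibly one. That child is marked by a pointer, which travels in depth-first order.

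**Variables.** Each cluster $Q\ne X$ has a *preference* $\sigma_Q\in\{0,1\}$ and two counters $u_Q(0)$ and $u_Q(1)$. Initially $\sigma_Q=0$, $u_Q(0)=0$ and $u_Q(1)=3\hat b_Q$. Its *lead* is
$$z_Q=u_Q(1-\sigma_Q)-u_Q(\sigma_Q).$$
We call $Q$ *ripe* if $z_Q\ge2\hat b_Q$, and *full* if $z_Q=3\hat b_Q$.

The root has a single counter $u_X(0)$, initially zero. By convention it is always full, with $\sigma_X=0$. Each non-singleton $C$ also has a *pointer* $p_C$, initially at an arbitrary child.

**Rules.** For every point $x$, the counter $u_x(1-N_x(t))$ grows at rate $\lambda_x(t)$, except while $x$ is full and $\sigma_x=N_x(t)$. In addition, the following rules are applied one at a time whenever possible, with earlier rules taking priority.

1. **Flip.** If $z_Q=-\hat b_Q$, toggle $\sigma_Q$. The lead becomes $\hat b_Q$.
2. **Fire.** Suppose that all children of a non-singleton $C$ are ripe, and let $\gamma$ be the sum of their preferences modulo 2. Unless $C$ is full and $\sigma_C=\gamma$, subtract $b_C$ from $u_Q(1-\sigma_Q)$ for every child $Q$, and add $b_C$ to $u_C(1-\gamma)$.
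3. **Advance.** If $p_C$ is full and some child $Q$ of $C$ has $z_Q\le2b_C$, move $p_C$ to the next child.

The lead always lies in $[-\hat b_Q,3\hat b_Q]$. For a singleton this follows from the rules directly. For a non-singleton $Q$, the lead and $\hat b_Q$ are multiples of $b_Q$, so a firing of $Q$ cannot overshoot either end.

Between applications of the rules, only the counters of singletons change, and they change continuously. Each rule is triggered by a closed condition, so the next application time is well defined. Section 5 shows that there are finitely many applications in bounded time.

**The state.** The parities are determined from the top down, starting with $s_X=0$. Every child $Q\ne p_C$ of $C$ gets $s_Q=\sigma_Q$. The child $p_C$ gets the value that makes the parities of the children sum to $s_C$. The values at the singletons form the state of the algorithm, which is initially zero.

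**Proposition 15.** *Firing does not change the state. A flip of a child of $C$ causes at most one move, inside $C$. An advance from $Q$ to $Q'$ causes at most one move, between a point of $Q$ and a point of $Q'$.*

*Proof.* The state depends only on preferences and pointers, so firing does not affect it. If $s_Q$ is toggled while the preferences and pointers below $Q$ stay fixed, then exactly one point of $Q$ is toggled. It is the point reached by following the pointers from $Q$.

A flip of a child $Q\ne p_C$ toggles $s_Q$ and $s_{p_C}$, while a flip of $p_C$ changes nothing. An advance from $Q$ to $Q'$ changes nothing if $s_Q=\sigma_Q$, and otherwise toggles $s_Q$ and $s_{Q'}$. ∎

**Proposition 16.** *When no rule applies, every full cluster $Q$ has $s_Q=\sigma_Q$.*

*Proof.* We use induction from the root, where the claim holds by convention. Let $Q$ be a full child of $C$. The claim is immediate unless $Q=p_C$. In that case all children of $C$ are ripe, because Advance does not apply. Since Fire does not apply either, $C$ is full and $\sigma_C=\gamma$. By induction $s_C=\gamma$, and therefore $s_Q=\sigma_Q$. ∎

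## 5 Competitive analysis of Cluster-Firing

For $Q\ne X$ let $m_Q=\min\{u_Q(0),u_Q(1)\}$, and define
$$D=u_X(0)+\sum_{Q\ne X}m_Q .$$
Firing subtracts only from the larger counter of a ripe cluster, and that counter remains the larger one. So each $m_Q$ starts at zero and never decreases.

We first show that $D$ is a lower bound on the optimum, up to a constant factor. We then bound the activity of the algorithm in terms of $D$.

**Lemma 17.** *Suppose that a schedule $s^*$ has so far paid service cost $S^*$ and movement cost $M^*$ under $d_T^{\max}$. Then $D\le S^*+12M^*$.*

*Proof.* Let $\Psi=\sum_Q u_Q(s^*_Q)$, summed over all clusters including the root. Initially $\Psi=0$, and always $D\le\Psi$. Flips and advances do not affect $\Psi$. Three kinds of change remain.

*Growth at a point.* The term $u_x(s^*_x)$ grows only while $x$ is a hole of $s^*$, and then at rate at most $\lambda_x(t)$.

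*Firing of $C$.* The term of $C$ increases only if $s^*_C=1-\gamma$, and then by $b_C$. In that case some child has $s^*_Q=1-\sigma_Q$, and its term decreases by $b_C$. So $\Psi$ does not increase.

*A move of $s^*$ between $x$ and $y$.* Let $b=d_T^{\max}(x,y)$. Only clusters containing exactly one of $x$ and $y$ change parity. They form two chains, and along each chain the values $\hat b_Q$ are at most $b,b/2,b/4,\dots$. Each term changes by at most $3\hat b_Q$, so $\Psi$ increases by at most $12b$. ∎

Let $\mathrm{in}_Q$ be the total amount added to the counters of $Q$ after initialization. A non-singleton $C$ has fired exactly $\mathrm{in}_C/b_C$ times.

**Lemma 18.** *At every stage of the execution, the following hold.*

1. *Every cluster $C$ satisfies $\mathrm{in}_C+\sum_{Q\text{ child of }C}m_Q\le2D$.*
2. *The children of a non-singleton $C$ have flipped at most $D/b_C$ times in total.*
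3. *If $C$ has $k$ children and $p_C$ has advanced $A$ times, then $\lceil A/k\rceil\le2D/b_C$.*

*Proof.* (1) Let $Q$ be a child of $P$. The total amount subtracted from the counters of $Q$ is $\mathrm{in}_P$. Hence
$$3b_P+\mathrm{in}_Q-\mathrm{in}_P=u_Q(0)+u_Q(1)=2m_Q+|z_Q|\le2m_Q+3b_P ,$$
which gives $\mathrm{in}_Q\le\mathrm{in}_P+2m_Q$. Apply this along the path from the root to $C$, starting from $\mathrm{in}_X=u_X(0)$. We obtain
$$\mathrm{in}_C\le u_X(0)+2\sum_{Q:\ C\subseteq Q\ne X}m_Q .$$
The children of $C$ do not occur in this sum, and (1) follows.

(2) A child $Q$ has $z_Q\ge b_C$ initially and after each flip. Before its next flip, the lead must pass from $b_C$ down to $0$. A firing of $C$ leaves the lead at least $b_C$, so this descent comes from additions to $u_Q(\sigma_Q)$. That counter equals $m_Q$ while the lead is non-negative. Thus $m_Q$ gains at least $b_C$ per flip, and (2) follows by summing over the children.

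(3) Assume $A\ge1$. Let the first advance form one group, and divide the later advances into consecutive groups of $k$. There are $\lceil A/k\rceil$ complete groups. To each we assign the part of the execution from the end of the previous group, or from the start, through its last advance.

Every child is full at some moment of this part. For the first group, that moment is the start. For a later group, it is the moment when the pointer leaves the child.

At the last advance of the group, some child $Q$ has $z_Q\le2b_C$. Its lead has therefore dropped from $3b_C$ to at most $2b_C$ within the part. Either $C$ fired during the part, or $m_Q$ gained at least $b_C$. The parts are disjoint, so
$$\lceil A/k\rceil\le\frac1{b_C}\Bigl(\mathrm{in}_C+\sum_{Q\text{ child of }C}m_Q\Bigr)\le\frac{2D}{b_C}.\qquad∎$$

Applying Lemma 17 to the schedule that never moves shows that $D$ is bounded on bounded time intervals. By Lemma 18, so is the number of rule applications.

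**Theorem 19.** *Cluster-Firing is T-strongly $240n$-competitive on every $n$-vertex tree whose weights are powers of two.*

*Proof.* We first bound the service cost. If $x$ is a hole of the algorithm, Proposition 16 excludes the possibility that $x$ is full with $\sigma_x=N_x(t)$. A counter of $x$ is then growing at rate $\lambda_x(t)$. The service cost at $x$ is thus at most $\mathrm{in}_x\le2D$, and the total service cost is at most $2nD$.

For the movement cost, fix a non-singleton $C$ with $k$ children and use Proposition 15. A flip of a child costs at most $\omega(C)$. An advance from $Q$ to $Q'$ costs at most $\omega(Q)+d_T(v_Q,v_{Q'})+\omega(Q')$. By the depth-first order, $k$ consecutive advances cost at most $4\omega(C)$.

By Lemma 18, the flips of the children of $C$ and the advances of $p_C$ together cost at most $9D\,\omega(C)/b_C$.

The clusters whose subtrees contain a given edge $e$ have distinct labels. These labels are powers of two and are at least the weight of $e$. So $e$ contributes at most $2$ to $\sum_C\omega(C)/b_C$, and
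$$\sum_C\frac{\omega(C)}{b_C}\le2(n-1).$$

The movement cost is therefore at most $18(n-1)D$. The total cost is at most $20nD$, and Lemma 17 completes the proof. ∎

*Proof of Theorem 2.* Run Cluster-Firing on the tree of Lemma 7. By that lemma and Theorem 19, it is strictly $480n$-competitive for the parity problem on $(X,d)$. Now apply Theorem 11. ∎

Theorem 3 also rests on Theorem 11, but uses a different parity algorithm. Its proof is in Appendix A.

## 6 Lower Bounds

The first proof uses dense streams of requests, as does the uniform lower bound of Liu et al. [17]. We use them to simulate a server problem on an arbitrary metric.

*Proof of Theorem 4.* In the $(n-1)$-server problem on $X$, it suffices to track the uncovered point. It starts at some $x_0$, must differ from $\xi_i$ after request $\xi_i$, and pays the distance it travels. We convert a $c$-competitive MPMD algorithm $\mathcal A$ into a $c$-competitive server algorithm. Theorem 8 then gives all three bounds.

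Choose $\theta$ with $f(\theta)\ge2\operatorname{diam}(X)$. Since $f'(0)=0$, there are positive integers $q_i$ with $q_if(\theta/q_i)\le2^{-i}$. A server sequence $\xi_1,\dots,\xi_J$ defines the following MPMD instance.

- One request arrives at $x_0$ at time $0$.
- In round $i$, two requests arrive at every point other than $\xi_i$ at each of the times $(i-1)\theta+j\theta/q_i$, for $0\le j<q_i$.
- One final request arrives at $x_0$ at time $J\theta$.

An offline matching can keep exactly one request pending, at the uncovered point of an optimal server solution. At each arrival time it matches that request with a new request at the current uncovered point, and keeps the second new request. All other pairs are matched on arrival. The waiting cost in round $i$ is $q_if(\theta/q_i)$. Hence the MPMD optimum is at most the server optimum plus $\operatorname{diam}(X)+1$.

Now run $\mathcal A$, and let $O$ be the set of points with an odd number of pending requests. Until the final request, $O$ changes only when $\mathcal A$ matches across two points, which toggles both. We maintain $O$ as one distinguished point, initially $x_0$, together with a set of pairs.

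A match across $x$ and $y$ adds the pair $\{x,y\}$. We then remove repeated points as in Splice. Two pairs sharing a point are joined into one, and a pair with equal ends is deleted. If the distinguished point lies in a pair, it moves to the other end and the pair is deleted. By the triangle inequality, the distinguished point travels at most the total distance paid by $\mathcal A$.

On receiving $\xi_i$, the server algorithm simulates $\mathcal A$ until just before time $i\theta$. If the distinguished point differs from $\xi_i$, it leaves that point uncovered. Otherwise it leaves any other point uncovered, at an extra cost of at most $2\operatorname{diam}(X)$ for the detour.

In the second case, a request at $\xi_i$ was pending throughout round $i$. By convexity, it cost $\mathcal A$ at least $f(\theta)\ge2\operatorname{diam}(X)$ during that round. So the server algorithm pays no more than $\mathcal A$. ∎

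*Proof of Theorem 5.* Suppose that $f(3t/2)\le Bf(t)$ for all $t$. Convexity gives $tf'(t)\le2Bf(t)$, and integrating shows that $f$ has degree at most $2B$. Hence, for any $K\ge2$, our $f$ has some $\theta>0$ with $f(3\theta/2)\ge K^2f(\theta)$.

Measure costs in units of $f(\theta)$, and place two points $x$ and $y$ at distance $K$. A *block* has four requests, with times measured from its start.

- Request $a_1$ arrives at $x$ at time $0$.
- Request $b$ arrives at $y$ at time $\theta/2$.
- Request $a_2$ arrives at $x$ at time $\theta$.
- With probability $1-1/K$, the fourth request arrives at $y$ at time $3\theta/2$. Otherwise it arrives at $x$ at time $2\theta$.

In the first case, matching within each point costs $2$. In the second, matching $a_1$ with $b$ and $a_2$ with the fourth request costs at most $K+2$. The expected offline cost of a block is thus at most $3$.

Start independent blocks at multiples of $4\theta$, and fix a deterministic algorithm. Charge each block for the pairs inside it, and for half of each pair joining it to another block. A pair of the latter kind costs at least $f(2\theta)\ge K^2$. Condition on the earlier blocks. What the algorithm does before time $3\theta/2$ in a block is then independent of the fourth request.

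Suppose that it has not matched $a_1$ with $a_2$ by then. Then $a_1$ is matched outside the block, is matched across the two points, or waits at least $3\theta/2$. The charge is at least $K$ in each case.

Suppose instead that it has matched them. With probability $1/K$, request $b$ must then be matched outside the block or wait at least $3\theta/2$. The expected charge is at least $K/2$.

Every block therefore has expected charge at least $K/2$. Averaging over the algorithm's random choices extends this to randomized algorithms. Taking many blocks gives a ratio of at least $K/6$, and $K$ was arbitrary. ∎

For $f(t)=t^\alpha$ with $\alpha\ge4$, this proof applies with $K=(3/2)^{\alpha/2}$. An exponential dependence on $\alpha$ in Theorems 2 and 3 is therefore unavoidable.

## 7 Conclusion

We reduced matching with convex delays to a parity problem and solved that problem by comparing the two distances of Harada and Itoh on a minimum spanning tree. For delay functions of finite degree with $f'(0)=0$, the deterministic competitive ratio is $\Theta(n)$ on every $n$-point metric. Finite degree is necessary for any bound in terms of $n$.

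Three questions remain. The worst-case randomized ratio lies between $\Omega(\log^2 n)$ and $O(\log^2 n\log2\Delta)$. The dependence on the degree lies between $2^{\Omega(\alpha)}$ and $\alpha^{O(\alpha)}$. Finally, our upper bounds hold when $f'(0)>0$, but we do not claim that they are tight in that case.

## A Proof of Theorem 3

We give an $O(L\log n)$-competitive algorithm for the parity problem on an HST metric $\rho$ of depth $L$. Theorems 9 and 11 then give the general bound. A uniform metric is itself an HST metric with $L=1$, which gives the second bound. As before, $\hat b_Q$ is the label of the parent of $Q$.

**Walkers.** A *walker* occupies one point at a time. It pays for its movement and pays the rate at its current point.

Theorem 10 applies to walkers in continuous time as follows. Let $\varepsilon$ be the smallest distance. Whenever the integrated rate at $x$ reaches a new multiple of $\varepsilon$, issue a task that costs $\varepsilon$ at $x$ and zero elsewhere. During one stay at a point, the continuous and discrete service costs differ by at most $\varepsilon$. Every stay except the last ends with a move of length at least $\varepsilon$. So the two costs of any walk agree up to a factor of 2 and an additive $\varepsilon$, and we obtain an $O(\log n)$-competitive walker.

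**Preferences.** For a cluster $Q$, an interval $I$ and a bit $\beta$, let $g_Q(I,\beta)$ be the infimum cost of a schedule confined to $Q$ during $I$. Such a schedule may start in any state of parity $\beta$. It moves only inside $Q$ and pays service only on $Q$. The value $g_Q(I,\beta)$ is continuous and non-decreasing in the right endpoint of $I$.

Every cluster starts with preference $\sigma_Q=0$, and the root keeps it forever. For $Q\ne X$, we flip $\sigma_Q$ when $g_Q(I,\sigma_Q)$ reaches $\hat b_Q$, where $I$ is the interval since the previous flip or since time $0$. The flips divide time into the *periods* of $Q$.

**The algorithm.** Call a non-singleton $C$ *active* if $\sigma_C$ differs from the sum modulo 2 of the preferences of its children. Each non-singleton $C$ runs its own walker on the points of $C$. The walker faces the rates $\lambda_x(t)$ while $C$ is active, and zero rates otherwise. These rates do not depend on the random choices of any walker.

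The state $s_x$ is $\sigma_x$ plus the number of walkers of active clusters at $x$, modulo 2. Initially it is zero.

A step of an active walker is a move of the same cost. A flip of a child $Q$ of $C$ toggles the point of the walker of $C$. It also toggles the point of the walker of $Q$, or $Q$ itself if it is a singleton. So the flip causes at most one move, of cost at most $\hat b_Q$.

Fix a horizon $H$. Let $F_Q$ be the number of flips of $Q$. Let $G_Q$ be the sum of $g_Q(I,\sigma_Q)$ over all periods $I$, including the last, incomplete one.

At every hole $x$, either $\sigma_x\ne N_x(t)$ or an active walker is present. The service cost of the first kind totals at most $G_x$. Hence the algorithm pays at most
$$\sum_{Q\ne X}\hat b_QF_Q+\sum_{x\in X}G_x+\sum_C(\text{cost of the walker of }C).\tag{1}$$

**Lemma 20.** *If some schedule has cost $\Gamma$ on $[0,H]$, then $\sum_{Q\ne X}\hat b_QF_Q+\sum_QG_Q=O(L\Gamma)$.*

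*Proof.* Clearly $G_X\le\Gamma$. For $Q\ne X$, let $\Gamma_Q$ be the service cost of this schedule on $Q$, plus the cost of its moves with an endpoint in $Q$. Then $\sum_Q\Gamma_Q\le2L\Gamma$.

A move that changes the parity of $Q$ costs at least $\hat b_Q$. Keeping parity $\sigma_Q$ throughout a complete period also contributes at least $\hat b_Q$ to $\Gamma_Q$. The schedule starts with parity $0$, and preferences alternate. So it pays at least $\hat b_Q$ in the first complete period, and again in each subsequent pair of complete periods. Hence $\Gamma_Q\ge\hat b_Q\lceil F_Q/2\rceil$.

If $F_Q\ge1$, then $G_Q\le\hat b_Q(F_Q+1)\le3\Gamma_Q$. If $F_Q=0$, then $G_Q\le\Gamma_Q$, because the schedule either keeps parity $0$ on $Q$ or pays $\hat b_Q\ge G_Q$ to change it. Summing over $Q$ proves the lemma. ∎

**Lemma 21.** *Let $O_0,\dots,O_r$ be sets of odd size, where $O_i$ arises from $O_{i-1}$ by toggling two points $x_i\neq y_i$. Then there are points $o_i\in O_i$ with $\sum_i\rho(o_{i-1},o_i)\le\sum_i\rho(x_i,y_i)$.*

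*Proof.* Assume $r\ge1$. Form a layered graph with a vertex $(x,i)$ for each $x\in O_i$. Join $(x,i-1)$ to $(x,i)$ by an edge of length zero when both exist. Each of $x_i$ and $y_i$ has exactly one copy in layers $i-1$ and $i$. Join these two copies by an edge of length $\rho(x_i,y_i)$.

Vertices in layers $0$ and $r$ have degree one, and all others have degree two. Layer $0$ has odd size, so some path runs from layer $0$ to layer $r$. Let $o_i$ be the point at which this path first enters layer $i$. These points occur in order along the path, so the triangle inequality gives the bound. ∎

It remains to bound the offline cost of each walker. For every cluster and each of its periods, fix a confined schedule whose cost is arbitrarily close to $g_Q(I,\sigma_Q)$.

Consider a maximal interval in which $C$ is active and neither $C$ nor any child flips. On this interval, the schedule of $C$ and the union of the schedules of its children have opposite parities. They therefore differ on a set of odd size.

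By Lemma 21, an offline walker can stay in this set while moving no more than these schedules do together. Wherever it stands, one of the schedules has a hole and pays the same rate. Reaching its starting point costs at most $b_C$.

Each such interval begins with a flip of $C$ or of a child. The offline cost of the walker of $C$ is thus at most
$$G_C+b_CF_C+\sum_{Q\text{ child of }C}(G_Q+\hat b_QF_Q).$$

Here $F_X=0$, and $b_C\le\hat b_C$ for $C\ne X$. By Lemma 20, these offline costs sum to $O(L\Gamma)$. The online walkers therefore have expected total cost $O(L\log n)\,\Gamma$, plus a constant that depends only on the metric. By (1) and Lemma 20, the same bound holds for the algorithm. ∎
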